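\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{Quasi-Isometry Invariance of JSJ-Decompositions of Coxeter Groups over Virtually Abelian Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{10pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{10pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\YY}{\mathcal Y}
\begin{document}
\maketitle

\begin{abstract}
Splittings of finitely presented groups over finite and two-ended subgroups are known to be reflected in large scale geometry. For virtually abelian subgroups of higher rank, the known results need additional hypotheses.

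Mihalik constructed a JSJ-decomposition of every finitely generated Coxeter group over its virtually abelian subgroups, and proved it unique up to conjugate vertex groups. We strengthen this uniqueness to invariance under quasi-isometry, for all finitely generated Coxeter groups and all ranks. One must first collapse certain edges that merely halve a virtually abelian subgroup. Then every quasi-isometry between Coxeter groups carries edge cosets uniformly close to edge cosets. It also matches up the cosets of those vertex groups that are not commensurable to an incident edge group. As an application, if a Coxeter group splits over a virtually abelian subgroup, then so does every finitely generated group quasi-isometric to it, apart from two necessary families of exceptions.
\end{abstract}

\section{Introduction}\label{Intro}

By Stallings' theorem \cite{St}, a splitting over a finite subgroup can be seen in the large scale geometry of a group. Papasoglu-Whyte \cite{PW} showed that quasi-isometries of accessible groups preserve the one-ended vertex groups of the resulting decomposition. The JSJ-decomposition over two-ended subgroups is also geometric. This is due to Bowditch \cite{Bow} for one-ended hyperbolic groups and to Papasoglu \cite{P} for one-ended finitely presented groups. Dani-Thomas \cite{DT} and Edletzberger \cite{Ed} made that decomposition explicit for classes of right-angled Coxeter groups.

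Less is known in higher rank. Kapovich-Leeb \cite{KL} treat Haken 3-manifolds. Mosher-Sageev-Whyte \cite{MSW} treat graphs of groups under coarse Poincar\'e duality hypotheses on vertex groups. Margolis \cite{Ma} obtains a splitting from a separating coarse Poincar\'e duality space with three homologically essential complementary components. Recently Bensaid-Genevois-Tessera \cite{BGT} proved that the existence of an abelian splitting is a quasi-isometry invariant within the class of right-angled Artin groups.

Let $(W,S)$ be a finitely generated Coxeter system. Its presentation diagram $\Gamma$ is the graph on $S$ in which $s$ and $t$ are adjacent when $st$ has finite order. Mihalik \cite{M} reads from $\Gamma$ a JSJ-decomposition $\Psi$ of $W$ over virtually abelian subgroups of all ranks. It is a reduced tree of groups, and its vertex and edge groups are visual subgroups $W_I=\langle I\rangle$, $I\subset S$. The main theorem of \cite{M} asserts that $\Psi$ is unique up to conjugate vertex groups, so its vertex groups are preserved by isomorphisms. Our aim is to replace isomorphisms by quasi-isometries.

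One adjustment is needed. Write $I^\perp$ for the set of elements of $S-I$ that commute with $I$. If $W_E$ is virtually abelian, let $E^\infty$ be the union of the infinite irreducible components of $E$. Consider an edge of $\Psi$ with group $W_E$, and put $A=E^\infty$. The edge is {\it exceptional} if $W_{A^\perp}$ is two-ended and no component of $\Gamma-(A\cup A^\perp)$ is adjacent to every vertex of $A$. Such an edge only cuts a virtually abelian subgroup in half (proposition \ref{jsj}), and quasi-isometries need not respect it (example \ref{E1}).

Let $\overline\Psi$ be obtained from $\Psi$ by collapsing the exceptional edges. It can be computed from $\Gamma$, and it has the same non-virtually abelian vertex groups as $\Psi$. The left cosets of its vertex and edge groups are called {\it vertex cosets} and {\it edge cosets}. A vertex group, or a coset of it, is {\it large} if every incident edge group has infinite index in it. Every vertex group that is not virtually abelian is large, and a vertex coset that is not large is at bounded Hausdorff distance from an edge coset.

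\begin{theorem}\label{main}
Suppose $(W,S)$ and $(W',S')$ are finitely generated Coxeter systems and $f:W\to W'$ is a quasi-isometry. There is a constant $D$, depending only on the two systems and the constants of $f$, such that:
\begin{enumerate}
\item The image of each edge coset of $\overline\Psi$ is within Hausdorff distance $D$ of an edge coset of $\overline\Psi{}'$.
\item There is a unique bijection $\Lambda\mapsto\Lambda'$ from the large vertex cosets of $\overline\Psi$ to those of $\overline\Psi{}'$ such that $f(\Lambda)$ is within Hausdorff distance $D$ of $\Lambda'$.
\end{enumerate}
\end{theorem}

In particular, the set of ranks of the edge groups of $\overline\Psi$ and the set of quasi-isometry types of its large vertex groups are quasi-isometry invariants of Coxeter groups. There is no hypothesis on the number of ends, on the ranks, or on the number of sides of an edge group. We also obtain information about groups that are not Coxeter groups.

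\begin{theorem}\label{rigid}
Suppose $\overline\Psi$ has an edge, and let $n$ be the least rank of an edge group of $\overline\Psi$. Then every finitely generated group quasi-isometric to $W$ splits non-trivially over a subgroup that is virtually $\mathbb Z^n$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose $W$ splits non-trivially over a virtually abelian subgroup. Suppose $W$ is neither virtually abelian nor of the form $W_T\times W_M$, with $T$ a cycle in $\Gamma$ and $W_M$ virtually abelian. Then every finitely generated group quasi-isometric to $W$ splits non-trivially over a virtually abelian subgroup. The same conclusion holds for every non-abelian right-angled Artin group that splits over an abelian subgroup.
\end{corollary}

Section \ref{Ex} shows that the exceptions in these statements cannot be dropped. For a general group quasi-isometric to $W$ we produce one splitting, not a whole decomposition, and we do not prove a converse to corollary \ref{cor}.

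The proof of theorem \ref{main} has two main steps. In section \ref{Cones} we show that an edge group cannot be crossed by its image under a quasi-isometry of $W$. As in \cite{KL}, this uses the topology of asymptotic cones. In section \ref{Refl} we apply this to the image of an edge group in $W'$ and to its reflections, and deduce that the image is close to a visual coset. Reflecting a set in the walls that it crosses is an idea found in Bourdon-Kleiner \cite{BK}. Sections \ref{Morse} and \ref{Wings} supply connectivity results, by a Morse argument in the style of Bestvina-Brady \cite{BB}. The passage from non-crossing sets to a splitting in section \ref{Other} follows the general plan of \cite{Ma}.

\section{Basic Facts and Background Results}\label{Basic}

We identify $W$ with the vertex set of its Cayley graph $X$, and write $\NN_r$ for the $r$-neighborhood. A $\lambda$-quasi-isometry has all its constants at most $\lambda$, and $\bar f$ is a coarse inverse of $f$. A constant is {\it uniform} if it depends only on the Coxeter systems and on $\lambda$. We write $U\approx U'$ when the Hausdorff distance is uniformly bounded.

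For $C\subset S$, let $N(C)$ be the set of vertices of $\Gamma-C$ adjacent to $C$. A set $K$ {\it separates} $V\subset S$ if two vertices of $V-K$ lie in different components of $\Gamma-K$. We call $K$ spherical if $W_K$ is finite, and virtually abelian if $W_K$ is.

If $W_K$ contains no non-abelian free group, then it is virtually abelian and its infinite irreducible components are Euclidean reflection groups \cite[Theorem 13]{M}. We call these components the {\it factors} of $K$, and we call $K$ {\it Euclidean} if $K=K^\infty$. Proper subsets of a factor are spherical. Two vertices of a virtually abelian set are non-adjacent only if they form a factor. Such a set is {\it uncrossed} if no virtually abelian set separates it. If $A$ is uncrossed, then so is every virtually abelian $K$ with $K^\infty\subset A$.

For the following facts see \cite{Da}. The wall of a reflection divides $W$ into two half-spaces, and $d(x,x')$ is the number of walls separating $x$ from $x'$. A coset $uW_I$ is convex. The walls separating two of its points are those of the reflections in $uW_Iu^{-1}$. The set $\Des(y)=\{s:|sy|<|y|\}$ is spherical. Let $Y_I=\{y:\Des(y)\cap I=\emptyset\}$. Each $x$ is uniquely $p_I(x)y$ with $p_I(x)\in W_I$ and $y\in Y_I$. The map $p_I$ is 1-Lipschitz and $W_I$-equivariant. The walls separating $x$ from $p_I(x)$ are exactly those separating $x$ from all of $W_I$. If $y\in Y_I$ and $s\in S$, then either $ys\in Y_I$ or $ys=s'y$ with $s'\in I$.

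We use the standard root system, with simple roots $\alpha_s$. The {\it support} of a reflection or wall is that of its root. It is connected in the Coxeter graph, and it lies in $I$ exactly when the reflection lies in $W_I$. Non-zero coefficients of a positive root are at least 1 \cite{Br}. Two distinct walls {\it cross} if all four intersections of their half-spaces are non-empty, or equivalently if their roots satisfy $|(\beta,\beta')|<1$. The size of a family of pairwise crossing walls is bounded \cite{NR}.

For a component $C$ of $\Gamma-I$ put
$$P_C=\{ey:\ e\in W_{N(C)},\ y\ne1,\ \Des(y)\subset C\}.$$

\begin{lemma}\label{comp}
\begin{enumerate}
\item The components of $X-W_I$ are the sets $eP_C$ with $e\in W_I$. The stabilizer of $P_C$ in $W_I$ is $W_{N(C)}$, and this is also the set of vertices outside $P_C$ adjacent to $P_C$.
\item A wall separating a point of $P_C$ from $W_I$ has support meeting $C$.
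\item If no subset of $I$ separates $V$, then no coset of $W_I$ separates two points of a coset of $W_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write points of $X-W_I$ as $ey$ with $e\in W_I$ and $y\in Y_I$. Then $\Des(y)$ is a non-empty complete subgraph of $\Gamma-I$. Along an edge of $X-W_I$, one of two things happens:

\medskip
\noindent$(\ast)$ Either $e$ is unchanged and one of the two sets $\Des(y)$ contains the other, or $y$ is unchanged and $e$ is multiplied by some $s\in I$ that is adjacent to all of $\Des(y)$.
\medskip

So $P_C$ is a union of components. Each point of $P_C$ is joined in $P_C$ to some $ec$ with $c\in C$. Cosets of finite dihedral subgroups join $ec$ to $ec'$ for $c'\in C$ adjacent to $c$, and to $esc$ for $s\in N(C)$ adjacent to $c$. This proves (1). For (2), note that $p_{S-C}(ey)=e$ on $P_C$.

For (3), we may assume the cosets meet, and then that both contain 1. The set $V-K$, with $K=I$, lies in one component $C$ of $\Gamma-I$. Also $V\cap I\subset N(C)$, since otherwise $N(C)$ separates $V$. So $W_V-W_I\subset P_C$.
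\end{proof}

\begin{lemma}\label{conj}
Suppose $A$ is Euclidean, and either $W_A\subset uW_Iu^{-1}$ or $W_A$ lies in a bounded neighborhood of $uW_I$. Then $A\subset I$ and $u\in W_{A^\perp}W_I$.
\end{lemma}

\begin{proof}
The first case is a standard consequence of \cite{Deo}; see \cite[Section 3]{MT}. Each wall of $W_A$ has points of $W_A$ arbitrarily far away on both sides. In the second case it therefore separates two points of $uW_I$, and we are back in the first case.
\end{proof}

\begin{lemma}\label{kappa}
There is a constant $\kappa$ with the following property. Suppose $B$ is irreducible and Euclidean, $t\notin W_{B\cup B^\perp}$ is a reflection, and $\HH$ is the half-space of $t$ that misses $W_B$. Then $p_B(\HH)$ has diameter at most $\kappa$.
\end{lemma}

\begin{proof}
Let $\delta$ be a positive combination of the $\alpha_s$, $s\in B$, that is orthogonal to all of them. Then $(\alpha_s,\delta)$ is zero for $s\in B\cup B^\perp$ and negative otherwise. So for the root $\beta$ of $t$, the number $|(\beta,\delta)|$ has a positive lower bound independent of $t$. The roots of $W_B$ form finitely many arithmetic progressions in the direction $\delta$. Hence boundedly many walls of $W_B$ cross the wall of $t$. If $x,x'\in\HH$, then a wall separating $p_B(x)$ from $p_B(x')$ also separates $x$ from $x'$, so it is one of these walls.
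\end{proof}

We label the vertices and edges of $\Psi$ by the subsets of $S$ that generate their groups.

\begin{proposition}\label{jsj}
\begin{enumerate}
\item Each edge set of $\Psi$ is uncrossed.
\item No uncrossed virtually abelian set separates a vertex set of $\Psi$.
\item If the edge $E$ joins $V_1$ to $V_2$, then $V_i-E$ lies in a component $C_i$ of $\Gamma-E$, where $C_1\ne C_2$ and $N(C_i)=E$.
\item If this edge is exceptional and $A=E^\infty$, then $V_i=E\cup\{c_i\}$, where $\{c_1,c_2\}$ is the factor of $A^\perp$, and $V_1\cup V_2=A\cup A^\perp$. No two exceptional edges are adjacent.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem 36(1)]{M}. Suppose an uncrossed $K$ separates the vertex set $V$. By (1), each excursion out of $V$ by a path avoiding $K\cap V$ can be rerouted to avoid $K$. So $K\cap V$ separates $V$, and it splits $W_V$ compatibly with $\Psi$. By \cite[Proposition 18]{M}, $V$ is separated by a minimal splitting set $K_0\subset V$ with $K_0^\infty\subset K^\infty$. This $K_0$ is uncrossed. But the construction in \cite[Section 7]{M} stops only when all such sets are crossed. This proves (2).

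As $\Psi$ is reduced, $V_i-E\ne\emptyset$. By (2) this set lies in one component $C_i$, and $C_1\neq C_2$ by \cite[Lemma 9]{M}. If $N(C_i)\ne E$, then $N(C_i)$ separates $V_i$, contrary to (2). This proves (3).

For (4), let $J=A\cup A^\perp$, so that $E\subset J$. Each $C_i$ meets $A^\perp$, since otherwise it is a component of $\Gamma-J$ adjacent to all of $A$. The only non-adjacent pair in $A^\perp$ is its factor $\{c_1,c_2\}$, so we may take $c_i\in C_i$. The rest of $A^\perp$ is adjacent to both $c_1$ and $c_2$, so $J=E\cup\{c_1,c_2\}$. Suppose $v\in V_i-J$ lies in the component $C$ of $\Gamma-J$. Then $N(C)\subset E\cup\{c_i\}$ is uncrossed and separates $v$ from some vertex of $A$, contrary to (2). So $V_i=E\cup\{c_i\}$. Finally, $V_i$ determines $A$, and hence $J$ and the other endpoint. So there is no second exceptional edge at $V_i$.
\end{proof}

An edge coset $\Xi$ is an edge of the Bass-Serre tree. The vertex cosets in the two halves of the tree partition $X-\Xi$ into two {\it sides}, and no edge of $X$ joins one side to the other. The sides of $W_E$ contain $P_{C_1}$ and $P_{C_2}$ respectively. Each point of $X$ lies in only finitely many edge cosets.

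\section{Neighborhoods of Euclidean Subgroups}\label{Morse}

Fix a Euclidean set $A$. Put $J=A\cup A^\perp$, $Y=Y_A$ and $h(x)=d(x,W_A)$. A virtually abelian set $K$ is {\it $A$-small} if $K^\infty\subset A$, and {\it strictly $A$-small} if moreover $K^\infty\ne A$. Both properties pass to subsets. The next lemma says that a neighborhood of $W_A$ separates points only for visual reasons.

\begin{lemma}\label{morse}
There is a constant $\mu_0$ with the following property. Suppose $x$ and $x'$ lie in $\{h\ge r\}$ and are joined by a path $\sigma$. Suppose no coset $uW_K\subset\{h<r\}$ with $K$ $A$-small separates them. Then they are joined by a path on which $r\le h\le\max_\sigma h+\mu_0$.

If $\sigma$ misses $W_J$, then the hypothesis is needed only for strictly $A$-small $K$, and the new path also misses $W_J$.
\end{lemma}

\begin{proof}
Let $\phi$ be the linear functional with $\phi(\alpha_s)=0$ for $s\in A$ and $\phi(\alpha_s)=1$ otherwise. It is $W_A$-invariant. The number $h(u)$ counts the walls between 1 and $u$ that are not walls of $W_A$. Hence
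\begin{equation}\label{height}
h(uk)-h(u)=\sum_\beta \mathrm{sgn}\,\phi(u\beta),
\end{equation}
where $\beta$ ranges over the positive roots whose walls separate 1 from $k$.

Let $u$ be a vertex of $\sigma$ at which $h$ has its least value $j$, and suppose $j<r$. Put
$$I=\{s:\phi(u\alpha_s)=0\},\qquad K=\{s:\phi(u\alpha_s)\le0\}.$$
Then $uW_Iu^{-1}\subset W_A$. The sets $I$ and $K$ do not change if $u$ is replaced by a point of $uW_I$.

A positive root of $W_K$ that is not supported in $I$ is made negative by $u$, so there are finitely many such roots. Thus $W_I$ has finite index in $W_K$. A proper visual subgroup of an infinite irreducible Coxeter group has infinite index \cite{Deo}, so $I$ contains every infinite component of $K$. By lemma \ref{conj}, $K$ is $A$-small, and it is strictly $A$-small unless $u\in W_J$. By (\ref{height}), $h\le j$ on $uW_K$, with equality exactly on $uW_I$.

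So $\sigma$ meets $uW_K$ only in $uW_I$. Let $ues$ be the vertex just before its first visit and $ue's'$ the vertex just after its last, with $e,e'\in W_I$ and $s,s'\notin K$. By hypothesis these lie in one component of $X-uW_K$. By lemma \ref{comp}, $s$ and $s'$ lie in one component $C$ of $\Gamma-K$, and $e^{-1}e'\in W_{N(C)\cap I}$.

Consider a polygon $v\langle c,c'\rangle$ with $v\in uW_I$, $c\in C$, and $c'\in C\cup I$ adjacent to $c$. By (\ref{height}), its vertices outside $uW_I$ have height in $(j,j+\mu_0]$, where $\mu_0$ is the largest finite order of a product of two generators. As in lemma \ref{comp}, these vertices form paths that join $ues$ to $ue's'$. Substituting the resulting path into $\sigma$ reduces the number of vertices of height $j$. Repeat until $h\geq r$ on the path.

If $u\notin W_J$, some wall separates $u$ from $W_J$. None of the polygons crosses this wall, so the substitution misses $W_J$.
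\end{proof}

\section{Wings}\label{Wings}

Assume now that $A$ is non-empty and uncrossed. A {\it wing} is a component $C$ of $\Gamma-J$ such that $N(C)$ is virtually abelian and $N(C)^\infty=A$. A {\it partner} of $C$ is either another wing $C'$, or a set $C'=\{c'\}$ with $c'\in J-N(C)$. Fix a wing with a partner. Put $P=P_C$, and put $Q=P_{C'}$ or $Q=c'P$ according to the type of partner. These are distinct $W_A$-invariant components of $X-W_J$. On them, $h$ differs from the distance to $W_J$ by a bounded amount.

If $K$ is strictly $A$-small, then $A-K$ is non-empty and lies in a single component of $\Gamma-K$, the {\it main} component. Let $\Sigma$ be the set of vertices that lie, for every such $K$, in $K$ or in the main component. Then $J\subset\Sigma$, and no strictly $A$-small set separates $\Sigma$.

\begin{lemma}\label{core}
Let $B$ be a factor of $A$. Then $C\cap\Sigma$ contains a connected set that is adjacent to every vertex of $A$, and that meets $B^\perp$ if $C$ does. If $B=\{a,b\}$ and $C\cap B^\perp=\emptyset$, then $\Sigma$ contains every induced path from $a$ to $b$ with interior in $C$.
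\end{lemma}

\begin{proof}
Choose $C_0\subset C$ minimal among the connected sets that are adjacent to all of $A$ and meet $B^\perp$ if $C$ does. Let $K$ be strictly $A$-small, and let $L$ be the set of vertices of $C_0-K$ outside the main component. Suppose $L\ne\emptyset$.

All neighbors of $L$ in $(C_0\cup A)-L$ lie in $K$. As $C_0$ is connected and adjacent to $A-K$, the set $K\cap C_0$ is non-empty. Its vertices are not in $K^\infty$, so each is adjacent to every other vertex of $K$. Hence $C_0-L$ is connected and adjacent to all of $A$. If $L$ meets $B^\perp$, then $B\subset K$, and so $K\cap C_0\subset B^\perp$. This contradicts minimality. So $C_0\subset\Sigma$.

For the last statement, suppose first that $B\subset K$. Then $K\cap C\subset B^\perp$ is empty, and $C$ lies in the main component. If $B\not\subset K$, then $K$ meets the path in a complete subgraph. So each remaining vertex of the path is joined along it, outside $K$, to $a$ or to $b$.
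\end{proof}

Choose $c_0\in C\cap\Sigma$ and $c_0'\in C'\cap\Sigma$. Let $y_r=c_0c_0'c_0\cdots$ be the alternating word of length $r$. Then $y_r\in Y\cap P\cap W_\Sigma$.

\begin{lemma}\label{shell}
There is a constant $\mu$ such that for all $1\le r\le r'$ there is a connected set
$$\YY(r,r')\subset\{y\in Y\cap P:\ r\le|y|\le r'+\mu\}$$
with the following two properties. It contains every $y\in Y\cap P\cap W_\Sigma$ with $r\le|y|\le r'$, and it is adjacent to $s\YY(r,r')$ for each $s\in A$.
\end{lemma}

\begin{proof}
Take two points of $P\cap W_\Sigma$ with heights in $[r,r']$. The proof of lemma \ref{comp} joins them by a path in $P$ whose height exceeds $r'$ by a bounded amount at most. By lemma \ref{comp}(3) and lemma \ref{morse}, they are joined in $P\cap\{r\le h\le r'+\mu\}$ for a suitable $\mu$.

The folding $x\mapsto p_A(x)^{-1}x$ maps this path to a path in $Y\cap P$ with the same heights. So we may take $\YY(r,r')$ to be the component containing $y_r$ of the displayed set. A path from $y_r$ to $sy_r$ has an edge from some $ey$ to $esy$, with $e\in W_A$ and $y\in Y$. Folding puts $y$ in $\YY(r,r')$, and $y$ is adjacent to $sy$.
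\end{proof}

\begin{lemma}\label{cases}
Let $E$ be an edge set of $\overline\Psi$ and let $A=E^\infty$.
\begin{enumerate}
\item If $A\ne\emptyset$, then either there is a wing with a partner, or $W_{A^\perp}$ is infinite and not two-ended.
\item For each $r$, each side of $W_E$ contains a non-empty connected $W_A$-invariant set on which $h\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C_1$ and $C_2$ from proposition \ref{jsj}(3). Suppose $C_1$ misses $A^\perp$, so that $A\neq\emptyset$. Then $C_1$ is a wing, and $W_A\YY(r,r)$ is the required set on its side. If $C_2$ also misses $A^\perp$, then the two are partners. Otherwise any $c'\in C_2\cap A^\perp$ gives a partner. The connected set $c'P$ misses $W_E$ and is adjacent to $c'$, so $c'W_A\YY(r+1,r+1)$ serves on the second side.

Now suppose there are $c_i\in C_i\cap A^\perp$ for $i=1,2$. Then $W_A(c_1c_2)^r$ and $W_A(c_2c_1)^r$ give (2), and $W_{A^\perp}$ is infinite. Suppose it is two-ended. As $E$ is not exceptional, some component $C$ of $\Gamma-J$ is adjacent to all of $A$. Since $E$ separates $c_1$ from $c_2$, some $c_i$ is not in $N(C)$. So $C$ is a wing with partner $\{c_i\}$.
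\end{proof}

\section{Cuts in Asymptotic Cones}\label{Cones}

In this section $E$ is an edge set of $\overline\Psi$, and $A=E^\infty$ has rank $n\ge1$. A {\it $\lambda$-cut} consists of a coloring of $X$ by red and blue and a set $F\subset X$, called its {\it flat}. We require that $F$, with the induced metric, is $\lambda$-quasi-isometric to $\mathbb R^n$, and that $F$ contains the endpoints of every bichromatic edge. A cut pulls back to a cut under a quasi-isometry, with uniform constants.

Consider a sequence of $\lambda$-cuts with flats $F_i$, integers $d_i\to\infty$, and a non-principal ultrafilter $\omega$. Let $X_\omega$ be the ultralimit of $(X,d/d_i)$ based at 1, and let $o$ be its base point; see \cite{DK}. Statements about $i$ are meant for $\omega$-almost all $i$. We write $U_\omega$ for the limit of a subset $U$, and keep the names $h$ and $p_I$ for the limit maps.

The limit $Z$ of the $F_i$ is empty or bilipschitz to $\mathbb R^n$. In particular its closed bounded subsets are compact. The points of $X_\omega-Z$ inherit a locally constant color. Put $\EE=(W_A)_\omega\cong\mathbb R^n$. The goal of this section is the following.

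\begin{theorem}\label{nocross}
\begin{enumerate}
\item If $O\subset\EE$ is connected and open, and both colors occur in $O-Z$, then $Z\cap O$ has non-empty interior in $\EE$.
\item For each $\lambda$ there is $D$ with the following property. If $g:X\to X$ is a $\lambda$-quasi-isometry and a cut has flat $\NN_\lambda(gW_A)$, then all points of $W_A-\NN_D(gW_A)$ have the same color.
\end{enumerate}
\end{theorem}

We first treat the second alternative of lemma \ref{cases}(1). Let $(w_j)$ be the simple random walk on a non-amenable group. By Kesten's theorem \cite{K}, there is $\rho<1$ such that $\Pr(w_j=w)\le\rho^j$ for all $w$ and $j$. If $F$ meets each ball of radius $j$ in at most $\lambda'(1+j)^n$ points, then the expected number of $j$ with $xw_j\in F$ is at most
\begin{equation}\label{walk}
\sum_{j\ge d(x,F)}\lambda'(1+j)^n\rho^j.
\end{equation}
This is finite, and it is less than $1/2$ when $d(x,F)$ exceeds a uniform constant.

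\begin{lemma}\label{big}
Suppose $W_{A^\perp}$ is infinite and not two-ended. For each $\lambda$ there is $D$ such that, for every $\lambda$-cut with flat $F$, all points of $W_A-\NN_D(F)$ have the same color. In particular theorem \ref{nocross} holds.
\end{lemma}

\begin{proof}
Suppose $W_{A^\perp}$ is non-amenable, and let $(w_j)$ be the random walk on it. By (\ref{walk}), for each $e\in W_A$ the points $ew_j$ are almost surely eventually outside $F$, and so eventually of one color. For $s\in A$ the point $esw_j=ew_js$ is adjacent to $ew_j$. So the eventual color does not depend on $e$. If $e$ is far from $F$, it is the color of $e$ with probability greater than $1/2$. The claim follows.

Otherwise $W_J$ is virtually $\mathbb Z^N$ with $N\ge n+2$. Suppose there are cuts with points of both colors in $W_A$ at distance at least $d_i\to\infty$ from $F_i$. There is $\epsilon>0$ such that, for large $i$, every $d_i$-ball of $W_J$ contains a point at distance at least $\epsilon d_i$ from $F_i$. For otherwise, in some cone, $Z$ would contain an $N$-ball. Following a path between the two given points, we find two such points of different colors within $2d_i+1$ of each other. Translate one of them to 1. Then a closed set of dimension at most $n$ separates $(W_J)_\omega\cong\mathbb R^N$, which is impossible.
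\end{proof}

For the rest of the section $C$ is a wing with partner $C'$. If $M$ is Euclidean, then $(W_M)_\omega$ is the product of the normed spaces $(W_B)_\omega$ over the factors $B$ of $M$. A {\it slice} is a subset obtained by fixing one of the coordinates $p_B$.

\begin{lemma}\label{slice}
The map $p_M$ sends each compact subset of $X_\omega-(W_{M\cup M^\perp})_\omega$ into finitely many slices.
\end{lemma}

\begin{proof}
If $d(x,x')<d(x,W_{M\cup M^\perp})$, then some wall separates both $x$ and $x'$ from $W_{M\cup M^\perp}$. For some factor $B$ of $M$, its support is not in $B\cup B^\perp$. By lemma \ref{kappa}, $d(p_B(x),p_B(x'))\le\kappa$. So each point of $X_\omega-(W_{M\cup M^\perp})_\omega$ has a neighborhood that maps into finitely many slices.
\end{proof}

For $0<\epsilon\le1$ let
$$\Omega_\epsilon=p_A\{z\in Z\cap P_\omega:\ \epsilon\le h(z)\le1\}.$$
This set is closed, and by lemma \ref{slice} its bounded parts lie in finitely many slices. If $e=(e_i)\in\EE-\Omega_\epsilon$, then the connected set $e_i\YY(\lceil\epsilon d_i\rceil,d_i)$ misses $F_i$. It therefore has the color of $e_iy_{d_i}$, which we call $\chi_P(e)$.

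By the adjacency in lemma \ref{shell}, $\chi_P$ is well defined and locally constant on $\EE-\Omega_1$. Define $\chi_Q$ in the same way. (If $Q=c'P$, transport everything by the isometry $c'$, which fixes $\EE$ pointwise.)

Call $e$ {\it generic} if it lies in none of the sets $\Omega_\epsilon$, for $P$ or for $Q$. The non-generic points lie in countably many slices. Taking $\epsilon$ small shows:

\medskip
\noindent$(\ast\ast)$ If $e$ is generic and $e\notin Z$, then $\chi_P(e)$ and $\chi_Q(e)$ both equal the color of $e$.
\medskip

In the next statement, products are taken in
$$(W_{M\cup M^\perp})_\omega=(W_M)_\omega\times(W_{M^\perp})_\omega.$$

\begin{proposition}\label{seam}
Suppose $\chi_P$ takes both values on a connected open set $O\subset\EE$. Then $A$ has a factor $B=\{a,b\}$ such that, with $M=A-B$, the following hold.
\begin{enumerate}
\item $C\cap B^\perp=\emptyset$. Some $c\in C$ commutes with $N(C)-B$ and lies on every path from $a$ to $b$ with interior in $C$.
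\item After translating the cuts and $O$ by elements of $W_A$, there are an open ball $U\subset(W_M)_\omega$ and non-degenerate geodesic segments $\gamma,\gamma'\subset(W_{M^\perp})_\omega$ starting at $o$ such that
$$\gamma\subset(Y\cap P)_\omega,\quad \gamma'\subset(W_B)_\omega,\quad U\times\gamma'\subset O,\quad U\times(\gamma\cup\gamma')\subset Z.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Locally, $\chi_P$ and $\chi_Q$ are defined and locally constant off finitely many slices. Subspaces of codimension at least two do not separate. So $\chi_P$ changes value across a slice of codimension one, which belongs to a factor $B=\{a,b\}$. After a translation, $O$ contains a box $U\times(-\eta,\eta)$, where $(W_B)_\omega=\mathbb R$, with the following properties. Both $\chi_P$ and $\chi_Q$ are constant on each of
$$U^-=U\times(-\eta,0)\quad\mbox{and}\quad U^+=U\times(0,\eta),$$
and $\chi_P$ takes different values on the two.

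\medskip
\noindent{\it Step 1: Test planes.} By lemma \ref{core} we may fix an induced path $\pi'$ from $a$ to $b$ with interior in $C'\cap\Sigma$. Let $\pi$ be an induced path from $a$ to $b$ with interior in $C\cap\Sigma$. Then $\pi\cup\pi'$ is an induced cycle of length at least 4. The group $\Pi=W_{\pi\cup\pi'}$ is generated by the reflections in the sides of a compact polygon. The polygon is hyperbolic unless the cycle is a square with commuting adjacent vertices, in which case it is Euclidean. The subgroup $W_B$ preserves a line in the plane, and $\Pi\cap P$ consists of the tiles on one side of the strip of tiles $W_B$.

A {\it test plane} is a coset $u\Pi$ with $u\in\{1\}\cup(N(C)-A)$. There are finitely many test planes. They lie in $W_\Sigma$, and $p_M=1$ on them.

\medskip
\noindent$(\dagger)$ Suppose $q\in P_\omega\cap(W_{M^\perp})_\omega$ has $h(q)>0$ and lies in the limits of certain test planes. Then some reflection in $W_{M^\perp}$, with support meeting $C$, lies in $u\Pi u^{-1}$ for each of these planes $u\Pi$.
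\medskip

Indeed, choose representatives of $q$ in $P$, in $W_{M^\perp}$ and in each plane. They are within $o(d_i)$ of each other, and their distance from $W_J$ is comparable to $d_i$. So one wall separates all of them from $W_J$. Each of the cosets involved meets $W_J$, so this is a wall of each coset. Now use lemma \ref{comp}(2).

\medskip
\noindent{\it Step 2: Each test plane gives an open piece of $Z$.} We claim that for each test plane $u\Pi$ and each ball $U_0\subset U$ there are a ball $U_1\subset U_0$ and a non-degenerate segment
$$\gamma\subset(u\Pi\cap P)_\omega\cap(W_{M^\perp})_\omega,$$
starting at $o$, on which $h=d(o,\cdot)$, with $U_1\times\gamma\subset Z$.

By lemma \ref{slice}, all $m=(m_i)\in U_0$ outside countably many slices have the following two properties. First, every $z\in Z$ with $p_M(z)=m$ lies in $(W_{M\cup M^\perp})_\omega$. Second, $(m,e)$ is generic for all but countably many $e\in\mathbb R$. Fix such an $m$. Take a small $\epsilon>0$, and take $-\epsilon<e^-<0<e^+<\epsilon$ with both points $(m,e^\pm)$ generic.

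In the half-plane $\Pi\cap P$, consider the following rectangle. Two of its sides are walls of $W_B$ at positions representing $e^-$ and $e^+$. The other two are the curves at distances $\epsilon d_i$ and $\theta_0d_i$ from the line. Here $\theta_0>0$ is a constant chosen so that $h<d_i$ on the rectangle. Translate the rectangle by $m_iu$.

By lemma \ref{shell}, the tiles inside the rectangle along the two walls have the colors $\chi_P(m,e^-)$ and $\chi_P(m,e^+)$, which differ. By planar duality, the boundary between red and blue tiles contains a connected set joining the other two sides. The ultralimit of these sets is a compact connected subset of $Z$.

Let $\epsilon\to0$ and take a Hausdorff limit. We obtain a compact connected set in $Z\cap(m_i(u\Pi\cap P))_\omega$ on which $p_A=(m,0)$. It contains $(m,o)$ and a point with $h\ge\theta$, where $\theta>0$ depends only on $\Pi$. By the choice of $m$ it has the form $\{m\}\times G$, with
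$$G\subset(W_{M^\perp})_\omega\cap(u\Pi\cap P)_\omega.$$

By $(\dagger)$, some interior vertex of $\pi$ commutes with $M$. This vertex is not in $A^\perp$, so it is not in $B^\perp$. Hence $\pi$ is not of the form $a,c,b$ with $c\in B^\perp$. It follows that $\Pi$ is hyperbolic. Since $\pi$ was arbitrary, it also follows from lemma \ref{core} that $C\cap B^\perp=\emptyset$.

So $(u\Pi)_\omega$ is an $\mathbb R$-tree, and $G$ contains a segment $[o,q]$ of length at least $\theta$. As $m$ varies, the points $q$ stay in a compact subset of this tree, because bounded closed subsets of $Z$ are compact. So only finitely many initial segments $\gamma$ of length $\theta/2$ occur. The corresponding closed sets $\{m\in U_0:\{m\}\times\gamma\subset Z\}$ cover a dense subset of $U_0$. One of them therefore has interior, which proves the claim.

\medskip
\noindent{\it Step 3: The vertex $c$.} After shrinking $U$, we have such a segment $\gamma$ with $U\times\gamma\subset Z$ for every test plane. We next find a segment $\gamma'$ with $U\times\gamma'\subset Z$, in one of two ways.

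\smallskip
(a) Suppose $\chi_Q$ has the same value on $U^-$ and $U^+$. Then $\chi_P\ne\chi_Q$ on one of these sets, and by $(\ast\ast)$ the closure of that set lies in $Z$. Take $\gamma'$ in the corresponding half of $(-\eta,\eta)$.

(b) Otherwise Step 2 applies to $Q$. After shrinking $U$ again, it gives $\gamma'\subset Q_\omega$.
\smallskip

The limits of distinct components of $X-W_J$ meet only in $(W_J)_\omega$. So in both cases $\gamma\cup\gamma'$ is an arc with $o$ in its interior. By invariance of domain, $U\times(\gamma\cup\gamma')$ is a neighborhood of $U\times\{o\}$ in $Z$. It follows that the segments $\gamma$ of all the test planes share an initial segment.

By $(\dagger)$, some reflection $t\in W_{M^\perp}$ lies in every $u\Pi u^{-1}$ and has a vertex $c\in C$ in its support. Taking $u=1$ shows that $c$ lies on every $\pi$. By lemma \ref{core}, $c$ therefore lies on every path from $a$ to $b$ with interior in $C$.

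Let $u\in N(C)-A$, and let $\beta$ be the root of $t$. Both $\beta$ and $u\beta$ are supported in $\pi\cup\pi'$, which does not contain $u$. So $(\beta,\alpha_u)=0$, and $u$ commutes with the support of $t$. Thus $c$ commutes with $N(C)-B$, and (1) is proved.

In case (a), (2) follows as well. Take the segment $\gamma$ of a test plane with $u=1$. Its endpoint is represented by $b_iv_i$ with $b_i\in W_B$, $|b_i|=o(d_i)$ and $v_i\in Y\cap P\cap\Pi$. Translate the cuts by $b_i^{-1}$. Then $\gamma$ is the limit of geodesics from 1 to $v_i$, so $\gamma\subset(Y\cap P)_\omega$.

\medskip
\noindent{\it Step 4: Case (b) does not occur.} Suppose it does. If $C'$ is a wing, then by symmetry it contains a vertex $c'$ as in (1). Otherwise $C'=\{c'\}$. Fix $m\in U$. Near $(m,o)$ the sets $U^\pm$ miss $Z$, and by $(\ast\ast)$ they have different colors there.

Let $u\in W_{A^\perp}$, and let $C''$ be any component of $\Gamma-J$ adjacent to both $a$ and $b$. Complete an induced path from $a$ to $b$ through $C''$ to an induced cycle, using $C$ or $C'$. Let $\Pi''$ be the resulting polygon group.

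In the half-plane $m_iu(\Pi''\cap P_{C''})$, the semicircle of radius $\epsilon d_i$ about $m_iu$ joins points of different colors, so it meets $F_i$. This gives points $z\in Z\cap(uP_{C''})_\omega$ arbitrarily close to $(m,o)$, with $z\neq(m,o)$ and $p_M(z)=m$. Such points lie on $\{m\}\times(\gamma\cup\gamma')$, and hence outside $(W_J)_\omega$. So $uP_{C''}$ is $P$ or $Q$.

If $C'$ is a wing, this shows that $N(C)=N(C')=J$. If $C'=\{c'\}$, it shows that $W_{N(C)}$ has index two in $W_J$. Then $J=N(C)\cup\{c'\}$ and $c'$ commutes with $N(C)$. In both cases
$$L=\{c,c'\}\cup(N(C)-B)$$
is virtually abelian and contains $J-B$. A shortest path from $a$ to $b$ avoiding $L$ would have its interior in one component $C''$. That component is $C$ or the wing $C'$, which is impossible by the choice of $c$ and $c'$. So $L$ separates $A$, contrary to proposition \ref{jsj}(1).
\end{proof}

Proposition \ref{seam} leaves open the possibility that $Z$ runs along $\EE$ and then bends into the wing. The next lemma supplies a cut that is transverse to such a bend.

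\begin{lemma}\label{trans}
Suppose $B$ and $c$ satisfy proposition \ref{seam}(1). Then there is a cut, with flat $F^*$, in which $W_A$ is blue and $W_M(Y\cap P)$ is red. There is also a constant $\nu$ such that
$$d(mx,F^*)\ge|x|-\nu\quad\mbox{for all } m\in W_M \mbox{ and } x\in W_B\cup(Y\cap P).$$
\end{lemma}

\begin{proof}
Let $\HH$ be the half-space of $c$ that misses 1. Fix an integer $j>\kappa$, and put $\tau_\pm=(ab)^{\pm j}$ and $\HH_\pm=\tau_\pm\HH$. By lemma \ref{kappa}, $p_B(\HH_\pm)$ lies within $\kappa$ of $\tau_\pm$. So $\HH_+$ and $\HH_-$ are disjoint. Their reflections generate an infinite dihedral group $G$ that commutes with $W_M$ and has fundamental domain $\Delta=X-(\HH_+\cup\HH_-)$. Both $W_J$ and $W_M(Y\cap P)$ lie in $\Delta$.

Let $R$ be the union of the components of $P\cap\Delta$ that meet $W_M(Y\cap P)$. We claim that $|p_B|\le2j$ on $R$. Otherwise a path in $P\cap\Delta$ passes through one of the sets $\{p_B=\tau_\pm\}$, entering by an edge that changes $p_B$ by one of $a,b$ and leaving by an edge that changes it by the other.

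Write the points of this subpath as $ey$ with $e\in W_{N(C)}$ and $y\in Y_J$. By $(\ast)$, the union of the sets $\Des(y)$ is a connected subset of $C$ adjacent to $a$ and to $b$. So $c\in\Des(y)$ at some point, that is, $y\in\HH$. There $e\in\tau_\pm W_{N(C)-B}$, and $W_{N(C)-B}$ preserves $\HH$. So $ey\in\HH_\pm$, a contradiction.

Hence every edge of $\Delta$ that leaves $R$ ends in $W_{N(C)}$, at bounded distance from $W_M$. Color $GR$ red and the rest of $X$ blue. An edge between distinct translates of $\Delta$ joins two points of one $G$-orbit. So all bichromatic edges lie in a bounded neighborhood $F^*$ of $GW_M$. This subgroup is virtually $\mathbb Z^n$, and it is undistorted since $W$ is a CAT(0) group.

We have $GW_M\subset W_M\cup\HH_+\cup\HH_-$. So $p_B$ is bounded on $F^*$, which gives the estimate for $x\in W_B$.

Let $x\in Y\cap P$, and consider a wall separating $mx$ from $W_J$. Its support meets $C$, so its support is not in $B\cup B^\perp$. By lemma \ref{kappa}, $|p_B|\le\kappa$ on its half-space containing $mx$. That half-space therefore misses $\HH_\pm$, and the wall separates $mx$ from $GW_M$. So $d(mx,GW_M)\ge d(mx,W_J)$, which gives the estimate.
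\end{proof}

\noindent{\bf Proof of theorem \ref{nocross}:} By lemmas \ref{cases} and \ref{big}, we may assume there is a wing with a partner. Under the hypothesis of (1), $(\ast\ast)$ shows that $\chi_P$ takes both values on $O$. So (1) follows from proposition \ref{seam}(2).

Suppose (2) fails. Then there are $\lambda$-quasi-isometries $g_i$, cuts with flats $F_i=\NN_\lambda(g_iW_A)$, and points $x_i,x_i'\in W_A$ of different colors at distance at least $10d_i$ from $F_i$, where $d_i\to\infty$. Let
$$\mathcal B_i=p_A\{z\in F_i\cap P:\ d_i/2\le h(z)\le2d_i\}.$$
There is $\epsilon>0$ such that, for large $i$, every $d_i$-ball of $W_A$ contains a point at distance at least $\epsilon d_i$ from $\mathcal B_i$. For otherwise some cone would contradict lemma \ref{slice}.

The points $x_i$ and $x_i'$ are this far from $\mathcal B_i$, and $x_iy_{d_i}$ and $x_i'y_{d_i}$ have different colors. Following a path from $x_i$ to $x_i'$, we find two such points $e_i,e_i'$ within $2d_i+1$ of each other, with $e_iy_{d_i}$ and $e_i'y_{d_i}$ of different colors. Translate $e_i$ to 1. Then $\chi_P$ takes both values on $\EE$.

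By proposition \ref{seam} and invariance of domain, $Z$ contains a connected open set $O_1=U\times\sigma$, where $\sigma$ is the interior of the arc $\gamma\cup\gamma'$. The limit of the flat $F^*$ of lemma \ref{trans} meets $O_1$ only in $U\times\{o\}$. For that cut, the two remaining parts of $O_1$ have different colors.

After precomposing $g_i$ with an element of $W_A$, the maps $g_i$ induce a bilipschitz homeomorphism $g_\omega$ of $X_\omega$ that carries $\EE$ onto $Z$. Pull the cut of lemma \ref{trans} back by the $g_i$. Both colors then occur in $g_\omega^{-1}(O_1)$, while the limit flat meets this set in a subset with empty interior. This contradicts (1). $\Box$

\section{Images of Edge Groups}\label{Refl}

Let $f:W\to W'$ be a $\lambda$-quasi-isometry, and let $X'$ be the Cayley graph of $W'$. Precomposing $f$ with a translation reduces questions about an edge coset to questions about an edge group.

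\begin{proposition}\label{visual}
Let $E$ be an edge set of $\overline\Psi$ and let $A=E^\infty$. Then $f(W_A)\approx x_0W'_{A'}$ for some $x_0\in W'$ and some Euclidean $A'\subset S'$.
\end{proposition}

\begin{proof}
We may assume $A$ has rank $n\ge1$. Put $F=f(W_A)$.

\medskip
\noindent{\it Step 1.} There are uniform integers $D_1$ and $\rho$ with the following property. If each half-space of a reflection $t\in W'$ contains a point of $F$ at distance at least $D_1$ from the other half-space, then $tF\subset\NN_\rho(F)$.

Let $g=\bar ftf$. This is a uniform quasi-isometry of $X$, and $g^2$ is uniformly close to the identity. Color one side of $W_E$ red and the rest of $X$ blue. Apply theorem \ref{nocross}(2) to the pullback of this cut by $g$. We find a uniform $D_0$ such that all points of $gW_A-\NN_{D_0}(W_A)$ lie on one side of $W_E$.

Let $R$ be the other side. Let $P_r\subset R$ be the set given by lemma \ref{cases}(2). Up to a uniform additive constant, $d(P_r,gW_A)\geq r$. Applying $g$, we may fix a uniform $r$ so large that the coarsely connected set $gP_r$ is far from $W_E$, and hence lies on one side of it.

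The set $W_A$ lies in a uniform neighborhood of $P_r$. So if $D_1$ is large enough, the wall of $t$ separates two points of $f(P_r)$. As $P_r$ is connected, $g$ then moves some point of $P_r$ by an amount that depends only on $\lambda$. For our large $r$, this forces $gP_r\subset R$.

Every point of $gW_A$ is now uniformly close to $R$. It also lies outside $R$ or in $\NN_{D_0}(W_A)$. So it is uniformly close to $W_A$, which proves the claim.

\medskip
\noindent{\it Step 2: Essential walls.} For a half-space $\HH$, let $\delta(\HH)$ be the supremum of the lengths $l$ of strictly decreasing chains of half-spaces
$$\HH=\HH_0\supset\HH_1\supset\cdots\supset\HH_l\quad\mbox{with}\quad\HH_l\cap F\ne\emptyset.$$
Write $\HH^*$ for the complement of $\HH$. If $\delta(\HH)$ and $\delta(\HH^*)$ are both at least $D_1$, then by Step 1 they are both infinite or they differ by at most $\rho$.

Suppose both are finite and at least $D_1+\rho+1$. Let $l=\delta(\HH)$, and let $\mathcal K=\HH_{\rho+1}$ in a longest chain. Then
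$$\delta(\mathcal K)=l-\rho-1\ge D_1\quad\mbox{and}\quad\delta(\mathcal K^*)\ge\delta(\HH^*)+\rho+1\ge l+1.$$
These differ by more than $\rho$, a contradiction.

Call a wall, or its reflection, {\it essential} if both values are infinite. Every other wall has a value at most $D_1+\rho$. An essential reflection $t$ satisfies $tF\subset\NN_\rho(F)$, so conjugation by $t$ preserves the set of essential reflections.

The half-spaces that contain one given point of $F$ and miss another are partially ordered by inclusion. Antichains consist of pairwise crossing walls, so they have bounded size. Hence all but uniformly many of these half-spaces have a chain of length $D_1+\rho+1$ both above and below them. So two points of $F$ are separated by uniformly few inessential walls.

\medskip
\noindent{\it Step 3: A Euclidean subgroup.} Fix $x\in F$. Suppose $H_0$ is an infinite irreducible Coxeter group whose finitely many Coxeter generators are essential reflections. The conjugates of these generators by elements of length at most $r$ move $x$ to distinct points of $\NN_\rho(F)$ within $O(r)$ of $x$. So there are $O(r^n)$ such conjugates. As $H_0$ has trivial center, an element is determined by the way it conjugates the generators. So $H_0$ has polynomial growth, and it is Euclidean.

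Let $\mathcal G$ be the set of infinite irreducible subgroups $uW'_Bu^{-1}$ all of whose reflections are essential. These are Euclidean. If $uW'_Bu^{-1}\in\mathcal G$, then every essential reflection lies in $uW'_Bu^{-1}$ or in $uW'_{B^\perp}u^{-1}$. For otherwise lemma \ref{kappa} gives three pairwise disjoint translates of one of its half-spaces by elements of $uW'_Bu^{-1}$. The three reflections are essential and generate $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, contrary to the previous paragraph.

It follows that the other members of $\mathcal G$ lie in $uW'_{B^\perp}u^{-1}$. By induction on $|S'|$, the members of $\mathcal G$ generate a conjugate $H$ of some $W'_{A'}$ with $A'$ Euclidean. After a translation, $H=W'_{A'}$.

The translations of $H$ are generated by finitely many products of two parallel reflections, and each power of such a product is again a product of two reflections. So each element of $H$ is a product of uniformly many reflections of $H$. These are essential. Hence $Hx$ lies in a uniform neighborhood of $F$.

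Conversely, take a geodesic from $x$ to $y\in F$. Its inessential walls divide it into uniformly many segments. Consider one of these, starting at $v$ and using the set of letters $I$. The reflections it crosses generate $vW'_Iv^{-1}$, so all reflections of this group are essential. The group is thus a product of members of $\mathcal G$ and a finite group. So all but uniformly many of the walls between $x$ and $y$ are walls of $H$. An edge crossing a wall of $H$ stays in one $H$-orbit. Therefore $y$ is uniformly close to $Hx$, and $F\approx Hx$.

Finally, choose $e\in H$ with $d(p_B(ex),p_B(x))>\kappa$ for every factor $B$ of $A'$. By lemma \ref{kappa}, every wall separating $x$ from $W'_{A'\cup A'^\perp}$ separates $x$ from $ex$. None of these is a wall of $H$, and $ex$ is uniformly close to $F$. So there are uniformly few of them. Thus $x$ is uniformly close to some $x_0\in W'_{A'\cup A'^\perp}$, and $F\approx Hx_0=x_0W'_{A'}$.
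\end{proof}

\section{Invariance of the JSJ-Decomposition}\label{JSJ}

\begin{proposition}\label{edge}
Let $\Xi$ be an edge coset of $\overline\Psi$. Color one side of $\Xi$ red and the rest of $X$ blue, and pull this coloring back to $X'$ by $\bar f$. There is a uniform $D$ such that:
\begin{enumerate}
\item In each vertex coset of $\overline\Psi{}'$, all points outside $\NN_D(f(\Xi))$ have the same color.
\item $f(\Xi)$ is within Hausdorff distance $D$ of an edge coset of $\overline\Psi{}'$.
\end{enumerate}
\end{proposition}

\begin{proof}
After translations, $\Xi=W_E$ and $f(W_A)\approx W'_{A'}$, where $A=E^\infty$. The sets $A$ and $A'$ have the same rank $n$. Put $J'=A'\cup A'^\perp$. Choose a uniform $r_0$ such that the endpoints of every bichromatic edge of $X'$ are at distance less than $r_0$ from $W'_{A'}$. Call a point {\it deep} if its distance from $W'_{A'}$ is at least $r_0$.

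By lemma \ref{morse}, two deep points of different colors are separated by a coset of an $A'$-small visual subgroup that contains no deep point. Thickening the images of the sets in lemma \ref{cases}(2) gives connected sets $P'$ and $Q'$ of deep points, of different colors. The set $W'_{A'}$ lies in a uniform neighborhood of each.

\medskip
\noindent{\it Step 1: $A'$ is uncrossed.} We may assume $n\ge1$. Some coset of an $A'$-small $W'_K$ separates $P'$ from $Q'$. Let $C_1$ and $C_2$ be the components of $\Gamma'-K$ that correspond, by lemma \ref{comp}, to the complementary components containing $P'$ and $Q'$. Each point of $W'_{A'}$ is close to both $P'$ and $Q'$, and so is close to the frontiers of both components. By lemma \ref{conj}, $A'\subset N(C_i)$ for $i=1,2$.

If $C_1=C_2$, then $N(C_1)\ne K$, and we replace $C_2$ by a single vertex of $K-N(C_1)$. Now $C_1$ and $C_2$ are disjoint connected sets with no edge between them. Each is adjacent to all of $A'$, and $N(C_1)^\infty=A'$.

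Suppose a virtually abelian set $L$ separates $A'$. Then it separates a factor $B=\{a,b\}$. So $L$ contains $A'-B$ and vertices $c_i\in C_i$. The pair $\{c_1,c_2\}$ is a factor of $L$. The rest of $L$ is adjacent to both $c_1$ and $c_2$, so it lies in $N(C_1)-B$. Hence $W'_L$ has rank $n$.

Consider the cut of $X'$ whose red set is the component of $X'-W'_L$ containing $a$. Take $m\in W'_{A'-B}$ and $1\ne e\in W'_B$. The point $me$ is at distance $|e|$ from $W'_L$, and it is red exactly when $e$ begins with $a$. Pull this cut back by $f$. In a cone, both colors occur in $\EE$, while $Z\cap\EE$ has empty interior. This contradicts theorem \ref{nocross}(1).

\medskip
\noindent{\it Step 2: $A'$ is not the Euclidean part of an exceptional edge.} Suppose it is. If $n=0$, then $W'$ and $W$ are two-ended and $E$ is exceptional. So assume $n\geq1$.

For $u\in W_{A^\perp}$, proposition \ref{visual} shows that $f(uW_A)$ is uniformly close to a coset of a Euclidean visual subgroup. That coset is at finite Hausdorff distance from $W'_{A'}$, so by lemma \ref{conj} it lies in $W'_{J'}$. Thus $f(W_{A\cup A^\perp})$ lies in a bounded neighborhood of $W'_{J'}$, which has rank $n+1$. So $W_{A^\perp}$ is finite or two-ended. By lemma \ref{cases}, $A$ has a wing with a partner.

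Consider a connected uniform thickening of $f(W_A\YY(r,r))$. It has $W'_{A'}$ in a bounded neighborhood. If it missed $W'_{J'}$, then lemmas \ref{comp} and \ref{conj} would give a component of $\Gamma'-J'$ adjacent to all of $A'$. So it meets $u_rW'_{A'}$ for some $u_r\in W'_{A'^\perp}$, and $|u_r|$ is comparable to $r$.

On the coarsely connected set $F_r=\bar f(u_rW'_{A'})$, the function $h$ is comparable to $r$. So $F_r\subset P$ for large $r$. The maps
$$W_A\to W_A,\qquad e\mapsto p_A\bar f\bigl(u_r\,p_{A'}f(e)\bigr),$$
are uniformly coarsely Lipschitz and move points by $O(r)$. In the cone with scales $r$, they induce a continuous map $\EE\to\EE$ at bounded distance from the identity. Such a map is onto. But its image lies in $p_A$ of the limit of the $F_r$. This limit is a bilipschitz copy of $\mathbb R^n$ that misses $(W_{A\cup A^\perp})_\omega$. By lemma \ref{slice} the image lies in countably many slices, a contradiction.

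\medskip
\noindent{\it Step 3: Conclusion.} By Step 1 and proposition \ref{jsj}(2), no $A'$-small set separates a vertex set of $\Psi'$. Suppose an $A'$-small $K$ separates the set $E'\cup\{c_1,c_2\}$ obtained by collapsing an exceptional edge $E'$. As $E'$ is uncrossed, $K$ separates $c_1$ from $c_2$, so $E'\subset K$. Then
$$E'^\infty\subset A'\subset E'^\infty\cup\{c_1,c_2\}.$$
Step 2 excludes $A'=E'^\infty$, and Step 1 excludes the other possibility. So no $A'$-small set separates a vertex set of $\overline\Psi{}'$. Part (1) now follows from lemma \ref{comp}(3).

In the Bass-Serre tree of $\overline\Psi{}'$, the vertex cosets that meet $P'$ form a subtree, and so do those that meet $Q'$. By (1) these subtrees are disjoint. Say $P'$ is red. On the path from the first subtree to the second, take the first edge whose terminal vertex coset contains no deep red point. Its initial vertex coset contains no deep blue point. So its edge coset $\Xi'$ contains no deep point at all.

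On the other hand, $\Xi'$ separates $P'$ from $Q'$. So $W'_{A'}$ lies in a uniform neighborhood of $\Xi'$. Hence $\Xi'\approx W'_{A'}\approx f(\Xi)$.
\end{proof}

\noindent{\bf Proof of theorem \ref{main}:} Part (1) is proposition \ref{edge}(2). Let $\Lambda$ be a large vertex coset of $\overline\Psi$. It lies in no bounded neighborhood of an edge coset. For otherwise it would lie in a bounded neighborhood of an incident edge coset, and that edge group would have finite index. By (1) applied to $\bar f$, the set $f(\Lambda)$ lies in no bounded neighborhood of an edge coset of $\overline\Psi{}'$.

Apply proposition \ref{edge}(1) to $\bar f$. There is a uniform $D$ such that, for each edge coset $\Xi'$, the non-empty set $f(\Lambda)-\NN_D(\Xi')$ lies on one side of $\Xi'$. Orient each edge of the Bass-Serre tree toward that side.

Two edges cannot point away from each other. Indeed, a point that is far from the first and on its outer side is far from the second and on its inner side. Nor is there an infinite directed ray. For a fixed point of $f(\Lambda)$ lies behind all but finitely many edges of such a ray, so it would be within $D$ of infinitely many edge cosets.

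So all edges point toward a single vertex coset $\Lambda'$. A point of $f(\Lambda)-\Lambda'$ lies behind an edge incident to $\Lambda'$. Hence $f(\Lambda)\subset\NN_D(\Lambda')$. The coset $\Lambda'$ is large, since it lies in no bounded neighborhood of an edge coset.

By symmetry, $\bar f(\Lambda')$ lies in a uniform neighborhood of a vertex coset $\Lambda''$. Then $\Lambda$ lies in a bounded neighborhood of $\Lambda''$. If $\Lambda''\ne\Lambda$, then $\Lambda$ lies in a bounded neighborhood of an edge coset between them, which is impossible. So $\Lambda''=\Lambda$ and $f(\Lambda)\approx\Lambda'$. The same argument shows that $\Lambda'$ is unique and that $\Lambda\mapsto\Lambda'$ is a bijection. $\Box$

\section{Groups Quasi-Isometric to Coxeter Groups}\label{Other}

We use the following theorem of Niblo-Sageev-Scott-Swarup \cite{NSSS}, which strengthens results of Niblo and of Dunwoody-Roller. Let $H\le G$ be finitely generated groups. Let $R\subset G$ be left $H$-invariant, with boundary in a bounded neighborhood of $H$, and suppose neither $R$ nor its complement lies in such a neighborhood. Say $gR$ {\it crosses} $R$ if none of the four intersections of $R$ or its complement with $gR$ or its complement lies in a bounded neighborhood of $H$. If every $g$ for which $gR$ crosses $R$ commensurates $H$, then $G$ splits over a subgroup commensurable with $H$.

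\begin{lemma}\label{full}
Suppose $E$ is an edge set of $\overline\Psi$ of least rank, and $A=E^\infty\ne\emptyset$. Then for each $r\geq1$ the set $\{h\ge r\}$ has finitely many components, and each is $W_A$-invariant.
\end{lemma}

\begin{proof}
Suppose a strictly $A$-small set $K$ separates $S$. It separates no vertex set of $\Psi$, by proposition \ref{jsj}(2). So it contains an edge set $E_1$ of $\Psi$, and $E_1^\infty$ is a proper subset of $A$. By minimality, $E_1$ is exceptional. By proposition \ref{jsj}(4), $A$ then contains the pair $\{c_1,c_2\}$, which $E_1$ separates. This is a contradiction.

So cosets of strictly $A$-small visual subgroups do not separate $X$. Also, if $K^\infty=A$ for a virtually abelian $K$, then every component of $\Gamma-K$ is adjacent to all of $A$. If moreover $uW_K\subset\{h<r\}$, then $u\in W_J$ by lemma \ref{conj}. So $W_A$ preserves each component of $X-uW_K$.

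By lemma \ref{morse}, $x$ and $sx$ lie in the same component of $\{h\ge r\}$ whenever $h(x)\ge r$ and $s\in A$. Each component is therefore $W_A$-invariant and meets the finite set $\{y\in Y:|y|=r\}$.
\end{proof}

\noindent{\bf Proof of theorem \ref{rigid}:} For $n=0$ this is Stallings' theorem. Let $n\ge1$, and let $E$ be an edge set of rank $n$. Let $G$ be quasi-isometric to $W$. If $W$ were virtually abelian, every edge of $\Psi$ would be exceptional. So $W$ and $G$ are non-amenable.

Transport one side of $W_E$ to a set $R\subset G$. Transport $W_E$ to a flat $F\ni1$ that contains the boundary of $R$. By theorem \ref{main}, each translate $gF$ is uniformly close to a transported edge coset $\Xi_g$ of rank $n$.

Call two subsets of $G$ {\it equivalent} if their symmetric difference has polynomial growth. Let $H$ be the stabilizer of the class of $R$. For $g\in F$, the set $g^{-1}F$ contains 1, so there are finitely many possibilities for $\Xi_{g^{-1}}$. By lemma \ref{full}, the sets $g^{-1}R$ with $g\in F$ fall into finitely many classes. Hence $F$ lies in finitely many cosets $Hg$.

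Conversely, let $g\in H$. The random walk on $G$ almost surely leaves the set $gR\mathbin{\triangle}R$ for good, and the boundary of this set lies in $F\cup gF$. So (\ref{walk}) gives a uniform $D$ such that
$$gR\mathbin{\triangle}R\subset\NN_D(F\cup gF).$$
By lemma \ref{cases}(2), each $x\in F$ is uniformly close to points of $R$ and of its complement that lie outside $\NN_D(F)$. If $x$ were far from $gF$, these two points would lie on different sides of $gR$. But they lie in a ball that misses $gF$. So $F$ lies in a uniform neighborhood of $gF$, for every $g\in H$.

It follows that $H$ is at finite Hausdorff distance from $F$. It also follows that the sets $gR\mathbin{\triangle}R$, $g\in H$, all lie in one neighborhood $\NN_{D'}(H)$. So $H$ is finitely generated and quasi-isometric to $\mathbb R^n$, hence virtually $\mathbb Z^n$ \cite{DK}. The set $R-\NN_{D'}(H)$ is $H$-invariant, and we replace $R$ by it.

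Suppose $g$ does not commensurate $H$. Then $gH$ is at infinite Hausdorff distance from $H$. As the ranks agree, lemma \ref{conj} shows that $W_A$ lies in no bounded neighborhood of $\Xi_g$. The edge coset $\Xi_g$ misses one side of $W_E$. For large $r$, each component of $\{h\geq r\}$ on that side misses the boundary of $gR$.

By lemma \ref{full}, there is a radius such that each ball of this radius centered in $W_A$ meets all these components. Choosing the center far from $\Xi_g$ shows that they all lie in $gR$ or all lie in its complement. So $gR$ does not cross $R$, and the theorem of \cite{NSSS} applies. $\Box$

\medskip
\noindent{\bf Proof of corollary \ref{cor}:} We show that $\overline\Psi$ has an edge. Suppose not. As $W$ is not virtually abelian, proposition \ref{jsj}(4) shows that $\Psi$ is a single vertex. By \cite[Theorem 1(3)]{M}, $W=W_T\times W_M$, where $M$ is virtually abelian and $T$ is a cycle or a disjoint union of paths. Cycles are excluded by hypothesis.

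As $T$ is not virtually abelian, the diagram of $T$ is disconnected by a set $K$ with at most one vertex. Then $K\cup M$ separates $S$. It is uncrossed, because a set separating two vertices of $M$ must contain $T$. This contradicts proposition \ref{jsj}(2).

A non-abelian right-angled Artin group that splits over an abelian subgroup has a separating, possibly empty, complete subgraph \cite{GH}. It is commensurable to the right-angled Coxeter group obtained by replacing each vertex with two non-adjacent copies \cite{DJ}. This Coxeter group splits over the doubled complete subgraph, and it is not virtually abelian. Every vertex has a non-adjacent twin with the same neighbors, so a cycle $T$ as in the statement would be a square, making the group virtually abelian. So the first part applies. $\Box$

\section{Examples}\label{Ex}

\begin{example}\label{E1}
Let $\tilde A_2$ be the Euclidean $(3,3,3)$ triangle group and $D_\infty$ the infinite dihedral group. The JSJ-decomposition of $\tilde A_2\times D_\infty$ is
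$$(\tilde A_2\times\mathbb Z_2)*_{\tilde A_2}(\tilde A_2\times\mathbb Z_2),$$
and its edge is exceptional. The quasi-isometric group $D_\infty^3$ has trivial JSJ-decomposition, since each of its separating sets is crossed. So theorem \ref{main} is false for $\Psi$ in place of $\overline\Psi$. By \cite{PW}, taking free products with $\mathbb Z_2$ gives examples that are not virtually abelian.
\end{example}

\begin{example}\label{E2}
Let $\Delta$ be a cocompact hyperbolic triangle group. The group $\Delta*\mathbb Z_2$ contains $\Delta*\Delta$ with index two. Its vertex group $\mathbb Z_2$ corresponds to no vertex coset of $\Delta*\Delta$. So the restriction to large vertex cosets in theorem \ref{main}(2) is needed.
\end{example}

\begin{example}\label{E3}
The right-angled pentagon group splits over $D_\infty$ and is quasi-isometric to $\Delta$, which does not split. Likewise $D_\infty^2$ splits and is quasi-isometric to $\tilde A_2$, which does not. So both exceptions in corollary \ref{cor} are needed. The first pair also shows that the bijection of theorem \ref{main}(2) need not take orbifold vertex groups, in the sense of \cite{M}, to orbifold vertex groups.
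\end{example}

\end{document}
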